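\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools,fullpage,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Upper large deviations for Poisson--Delaunay graphs in dimension three and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyze the upper tail of the sum of power-weighted edge lengths $\sum_e|e|^\alpha$ of the Poisson--Delaunay graph in a cube of side length $n$. In dimension three we obtain the exact logarithmic asymptotics for every $\alpha\ge0$, with a rate given by a geometric optimization problem. For instance, a surplus of $rn^3$ edges has probability $\exp(-(6\sqrt{2r}+o(1))n^{3/2}\log n)$, and it is carried by about $\sqrt{2r}\,n^{3/2}$ points, almost all pairs of which are adjacent. In every dimension $d\ge3$, we show that the speed is $(n^d\log^2n)^{d/(2d+\alpha)}$, both for the Delaunay graph and for the Gabriel graph. The main new ingredient is a deterministic rigidity estimate for point sets with nearly quadratically many Delaunay edges.
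\end{abstract}

\maketitle

\section{Introduction}

The Delaunay graph of a Poisson process and its dual, the Voronoi tessellation, are basic models of random geometry. In dimension three they are used to describe foams, polycrystals and unstructured meshes. Their typical behavior in a large window is covered by laws of large numbers and central limit theorems \cite{AB,PY1,PY2}, and there is a general theory of moderate deviations \cite{ERS}. This article asks how unlikely it is that the number of edges, or their total length, exceeds its mean by a fixed proportion, and what the graph then looks like.

For functionals with good exponential moments, such an excess is spread over the window and has a cost proportional to the volume \cite{SY}. Lower tails behave in this way for many models \cite{HJT}. An excess can also condense on a small set of points. Chatterjee and Harel \cite{CH} showed that a Gilbert graph with too many edges contains a giant clique. Hirsch and Willhalm \cite{HW} proved condensation for $\sum_e|e|^\alpha$, $\alpha>d$, in a class of graphs of bounded degree that includes nearest neighbor graphs. In a window of side length $n$ they found the speed $n^{d^2/\alpha}$, with a rate equal to the volume of an optimal empty region. Their assumptions exclude the Delaunay and Gabriel graphs, for which they predicted a different behavior involving a growing number of nodes. For these graphs there are results on extremes such as the maximal degree \cite{BC} or the longest edge \cite{SST}. To our knowledge, not even the speed of the upper tail was known for $d\ge3$.

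We find the speed for both graphs in all dimensions $d\ge3$, and the exact rate for the Delaunay graph in dimension three. Condensation occurs for every $\alpha\ge0$, including the edge count and the total edge length. The reason is that $m$ points in $\R^3$ can span order $m^2$ Delaunay edges, for example when they lie on two skew segments or on the moment curve; see \cite{Er1}. Thus the tail is governed by worst-case instances of computational geometry. To find the rate, we must identify the most probable among all such instances. The known restriction on them, Erickson's bound in terms of the spread \cite{Er2}, is too coarse for this purpose.

Like the proofs in \cite{CH,HW}, ours begins by separating a concentrated bulk from a few exceptional points. We then give each exceptional point a price, which records how tightly it is aligned with other points. The central step shows that the prices of the two endpoints have product at least $16$ for almost all edges of a dense Delaunay graph. It adapts the idea behind Zaj\'i\v cek's description of the singular sets of convex functions \cite{Za}: if a set has many supporting hyperplanes at each of its points, then it is in convex position in several fixed projections. Finally, regularity and Ramsey arguments compare a dense Delaunay graph with finitely many short segments. This produces the optimization problem.

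Section \ref{sec_model} states the results, and Section \ref{sec_appl} evaluates the rate. Section \ref{sec_proof} proves the tail asymptotics from two geometric lemmas, which are established in Section \ref{sec_geo}. Section \ref{sec_cond} treats the condensate.

\section{Model and main results}\label{sec_model}

We write $|\cdot|$ for the Euclidean norm and for Lebesgue measure, $B_\rho(x)$ for the closed ball of radius $\rho$ around $x$, and $Q_n\coloneqq[-n/2,n/2]^d$. The positive constants $c,C$ may change from line to line. A subset of $\R^3$ is in \emph{general position} if no four of its points lie on a plane and no five on a sphere.

Let $d\ge3$ and $\alpha\ge0$, and let $X$ be a Poisson process of intensity one in $\R^d$. A ball is \emph{empty} if its interior contains no point of the configuration. Two points are adjacent in the \emph{Delaunay graph} if they lie on the boundary of an empty ball. They are adjacent in the \emph{Gabriel graph} if they span a diameter of an empty ball. For either graph, with adjacency denoted by $\sim$, put
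\[
\xi(x)\coloneqq\frac12\sum_{y\sim x}|x-y|^\alpha,\qquad
H_n\coloneqq\frac1{n^d}\sum_{x\in X\cap Q_n}\xi(x),\qquad \mu_\alpha\coloneqq\E H_n .
\]
The mean $\mu_\alpha$ is finite and does not depend on $n$.

Three scales describe the condensate: its number of points $m_n>1$, its diameter $R_n$ and its cost $s_n$. They are defined by
\begin{equation}\label{scales}
m_n^2R_n^\alpha=n^d,\qquad s_n=R_n^d=m_n\log m_n,
\end{equation}
so that
\[
s_n=(1+o(1))\Big(\frac{d^2}{2d+\alpha}\,n^{d/2}\log n\Big)^{2d/(2d+\alpha)}.
\]

We next set up the optimization problem for $d=3$. Let $\vp=(x_i,t_i)_{i\le k}$, $k\ge2$, consist of distinct points $x_i\in\R^3$ and vectors $t_i\ne0$. We call $\vp$ a \emph{frame} if the following two conditions hold for all $i\ne j$.
\begin{enumerate}
\item Exactly one sphere passes through $x_i$ and $x_j$ and is tangent there to $t_i$ and $t_j$, respectively. Equivalently, $t_i$, $t_j$ and $x_i-x_j$ are linearly independent.
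\item The closed ball $B_{ij}$ bounded by this sphere contains no third point $x_l$.
\end{enumerate}
Borrowing a term from \cite{HW}, we call $A(\vp)\coloneqq\bigcup_{i<j}B_{ij}$ the \emph{influence zone}. Set
\begin{equation}\label{opt}
I_\alpha\coloneqq\inf\Big\{|A(\vp)|+4\sum_iw_i\ \colon\ \vp\text{ a frame},\ w_i>0,\ \sum_{i<j}w_iw_j|x_i-x_j|^\alpha\ge1\Big\}.
\end{equation}
If lengths are multiplied by $\lambda$ and weights by $\lambda^3$, the objective is multiplied by $\lambda^3$ and the constrained sum by $\lambda^{6+\alpha}$. Hence replacing the threshold $1$ by $r$ changes the infimum to $I_\alpha r^{3/(6+\alpha)}$.

\begin{theorem}[Upper large deviations in dimension three]\label{thm_rate}
For the Delaunay graph in $\R^3$ and all $\alpha\ge0$ and $r>0$, we have $0<I_\alpha<\infty$ and
\[
\lim_{n\to\infty}\frac1{s_n}\log\P(H_n>\mu_\alpha+r)=-I_\alpha\,r^{3/(6+\alpha)} .
\]
\end{theorem}

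To interpret \eqref{opt}, dilate a frame by $R_n$ and put $w_im_n$ points on a short segment through $R_nx_i$ with direction $t_i$. If the influence zone is empty, all points on different segments are adjacent. A sphere tangent to a segment at one point misses the next point by a distance of order $R_n/m_n^2$. So each point may move in a cylinder with volume of order $R_n^3m_n^{-5}=m_n^{-4+o(1)}$, which explains the factor $4$.

\begin{theorem}[Speed in all dimensions]\label{thm_speed}
Let $d\ge3$ and $\alpha\ge0$. There are $c,C>0$ such that, for the Delaunay graph and the Gabriel graph and all $r>0$,
\[
-Cr^{\frac d{2d+\alpha}}\le\liminf_{n\to\infty}\frac{\log\P(H_n>\mu_\alpha+r)}{s_n}
\le\limsup_{n\to\infty}\frac{\log\P(H_n>\mu_\alpha+r)}{s_n}\le-cr^{\frac d{2d+\alpha}} .
\]
\end{theorem}

The last theorem locates the excess. Its second part is a counterpart of the clique theorem of \cite{CH}.

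\begin{theorem}[Structure of the condensate]\label{thm_cond}
In the setting of Theorem \ref{thm_speed}, fix $r>0$. There is $C=C(d,\alpha,r)$ such that for every $\eta>0$ the following hold with probability tending to one, conditionally on $H_n>\mu_\alpha+r$.
\begin{enumerate}
\item[a)] Some set $V\subseteq X$ of at most $Cm_n$ points spans edges with $\sum_e|e|^\alpha\ge(r-\eta)n^d$.
\item[b)] For the Delaunay graph with $d=3$ and $\alpha=0$, one can choose $V$ such that $\big|\#V/n^{3/2}-\sqrt{2r}\big|\le\eta$ and at most $\eta n^3$ pairs in $V$ are non-adjacent.
\end{enumerate}
\end{theorem}

\begin{remark}
By Lemma \ref{lem_bulk} below, deviations of $H_n$ below $\mu_\alpha$ are superexponentially unlikely at speed $s_n$. Hence Theorem \ref{thm_rate} gives a full large deviation principle. The rate function is $I_\alpha(h-\mu_\alpha)^{3/(6+\alpha)}$ for $h\ge\mu_\alpha$ and is infinite for $h<\mu_\alpha$.
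\end{remark}

\begin{remark}
We do not determine the constant for $d\ge4$ or for the Gabriel graph. In higher dimensions, the segments compete with surfaces. In the plane, Euler's formula rules out quadratically many edges, so the mechanism studied here is absent.
\end{remark}

\section{Applications of Theorem \ref{thm_rate}}\label{sec_appl}

We solve \eqref{opt} for $\alpha=0$ and for large $\alpha$, and bound it in between. For $\alpha>0$, let
\[
J_\alpha\coloneqq\min_{L>0}\Big(\frac\pi6L^3+8L^{-\alpha/2}\Big)=\frac{\pi(6+\alpha)}{6\alpha}\Big(\frac{8\alpha}\pi\Big)^{6/(6+\alpha)} .
\]
This is the value of two skew segments that touch one ball at antipodal points.

\begin{proposition}[Values of the rate]\label{prop_values}
We have $I_0=4\sqrt2$, and $2^{-3/(6+\alpha)}J_\alpha\le I_\alpha\le J_\alpha$ for $\alpha>0$. Moreover, $I_\alpha<J_\alpha$ for $0<\alpha<2$, and there is $\alpha_0$ such that $I_\alpha=J_\alpha$ for $\alpha\ge\alpha_0$.
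\end{proposition}

For $\alpha=0$, the variable $H_n$ is the number of Delaunay edges, or of Voronoi faces, per unit volume. Its mean is $1+24\pi^2/35$ \cite{OBSC}, and $s_n=\frac32n^{3/2}\log n$. We obtain
\[
\P\Big(H_n>1+\frac{24\pi^2}{35}+r\Big)=\exp\big(-(6\sqrt{2r}+o(1))\,n^{3/2}\log n\big).
\]
A point of degree $k$ lies in $2k-4$ Delaunay tetrahedra. Share each tetrahedron equally among its vertices. The number of tetrahedra per unit volume is then $H_n-\#(X\cap Q_n)/n^3$, so it has the same tail above its mean. For the total edge length, $\alpha=1$, the speed has order $n^{9/7}(\log n)^{6/7}$.

A \emph{power function} is a function of the form $|v|^2$ plus an affine function of $v$. The power function of the ball $B_\rho(z)$ is $|v-z|^2-\rho^2$. Convex combinations of power functions are power functions.

\begin{proof}[Proof of Proposition \ref{prop_values}]
Write $W=\sum_iw_i$, so that $\sum_{i<j}w_iw_j\le W^2/2$. This gives $I_0\ge4\sqrt2$. On the moment curve $(\sigma,\sigma^2,\sigma^3)$, the power functions are exactly $\sigma^6+\sigma^4$ minus a polynomial of degree at most three. By Hermite interpolation, exactly one of them has double zeros at two given parameters. It is positive elsewhere, because $\sigma^6+\sigma^4$ has a positive fourth derivative. Hence any $k$ points of the curve, with their tangents, form a frame. Taking equal weights, shrinking the frame and letting $k\to\infty$ gives $I_0=4\sqrt2$.

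Let $\alpha>0$. Define $L$ by $|A(\vp)|=\pi L^3/6$, and let $\Lambda$ be the supremum of $W^{-2}L^{-\alpha}\sum_{i<j}w_iw_j|x_i-x_j|^\alpha$ over frames and weights. Optimizing over the scales of lengths and weights gives $I_\alpha=(4\Lambda)^{-3/(6+\alpha)}J_\alpha$. Since $|x_i-x_j|\le L$, we have $\Lambda\le1/2$. A frame with $k=2$ and mutually orthogonal $t_1,t_2,x_1-x_2$ shows that $\Lambda\ge1/4$.

\medskip\noindent\textbf{Case $\alpha<2$.}
Inscribe an equilateral triangle $x_1x_2x_3$ in the horizontal great circle of $B_{1/2}(0)$. Choose centers $z_{ij}$ near $0$ in the bisector planes, with a positive component towards the midpoint of $x_ix_j$. The ball centered at $z_{ij}$ through $x_i,x_j$ then excludes the third vertex $x_l$. Put $t_i=(x_i-z_{ij})\times(x_i-z_{il})$. The determinant of $t_1,t_2,x_1-x_2$ is a polynomial in the centers. It does not vanish when $z_{12}=0$, $z_{13}\neq0$ is vertical and $z_{23}\ne0$ is horizontal. Generic centers therefore give a frame, and $\Lambda\ge\frac13(3/4)^{\alpha/2}>1/4$.

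\medskip\noindent\textbf{Case of large $\alpha$.}
Normalize $L=W=1$ and put $\rho_{ij}=|x_i-x_j|^\alpha$. Let $w$ maximize $F(w)=\sum_{i<j}w_iw_j\rho_{ij}$ on the simplex, and discard the indices with $w_i=0$. Then $F\le0$ on vectors with coordinate sum zero. Let $x_1x_2$ be the longest remaining edge. We claim that, if $\alpha$ exceeds an absolute constant,
\begin{equation}\label{three}
\rho_{1i}+\rho_{2i}\le(1+\rho_{12})/2\quad\text{for all }i.
\end{equation}
This is clear for $i=1,2$. Otherwise, say $|x_2-x_i|\le|x_1-x_i|=1-h$. The balls $B_{12}$ and $B_{1i}$ have diameters in $[1-h,1]$, and their union has volume at most $\pi/6$. Thus their centers are within $Ch$ of each other. These centers are within $\sqrt h$ of the midpoints of $x_1x_2$ and $x_1x_i$, so $|x_2-x_i|\le C\sqrt h$. For large $\alpha$, uniformly in $h$, it follows that
$\rho_{2i}\le\min\{C\sqrt h,1-h\}^\alpha\le h/2\le(1-\rho_{1i})/2$,
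which gives \eqref{three}. Evaluating $F$ at $w-(\frac12,\frac12,0,\dots,0)$ now yields
$F(w)\le\frac12\sum_iw_i(\rho_{1i}+\rho_{2i})-\frac14\rho_{12}\le\frac14$.
\end{proof}

\section{Proof of Theorems \ref{thm_rate} and \ref{thm_speed}}\label{sec_proof}

From now on we write $m,R,s$ for the scales in \eqref{scales}. Note that $\log m$ has order $\log n$ and that $s\le n^{d/2+o(1)}$.

\subsection{Upper bound}\label{sec_up}

Fix $\eps,\delta\in(0,1)$. Tile $\R^d$ with cubes of side length $\ell\coloneqq\log n$. A cube is \emph{bad} if it contains no Poisson point or more than $2\ell^d$ of them. A point $x\in X$ is \emph{regular} if no bad cube meets $B_{3\sqrt d\ell}(x)$. An empty ball with a regular point on its boundary has radius at most $\sqrt d\ell$. Hence a regular point $x$ has at most $C\ell^d$ edges, all of length at most $2\sqrt d\ell$, and they are determined by $X\cap B_{3\sqrt d\ell}(x)$. Let $H_n'\le H_n$ be the contribution of the regular points to $H_n$, and let $P$ be the set of irregular points in $Q_{2n}$.

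\begin{lemma}[Contribution of the bulk]\label{lem_bulk}
Let $G_n$ be the event that $|H_n'-\mu_\alpha|\le\eps$, that $\#P\le s\log n$, and that every empty ball meeting $Q_{2n}$ has radius at most $R\log n$. Then $s^{-1}\log\P(G_n^c)\to-\infty$.
\end{lemma}

We now define the prices. A \emph{lens} is a subset of $\R^d$ given by at most seven inequalities of the form $\lambda|v|^2+\langle z,v\rangle+\lambda'\ge0$. Put $K\coloneqq\lceil\log n\rceil$. Fix finitely many \emph{levels}, the lowest being $1/(2d)$ and the highest $100$, with consecutive ratios at most $1+\eps$. Go through the levels $a$ in decreasing order. As long as some lens of volume at most $m^{-a}$ contains $K$ unpriced points of $P$, select such a group of $K$ points and give each of them the price $a(x)=a$. The points left at the end receive price $0$. Thus, for every level $a$,
\begin{equation}\label{greedy}
\text{no lens of volume at most $m^{-a}$ contains $K$ points of $P$ of price less than $a$.}
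\end{equation}
Let $V$ be the set of points of positive price. Let $\Omega$ be the union of all empty balls of radius at least $\delta R$ that meet $Q_{2n}$, and set
\[
w_x\coloneqq\frac{a(x)}{4m},\qquad \Theta\coloneqq\frac{|\Omega|}{s}+4\sum_{x\in V}w_x .
\]

\begin{lemma}[Cost of prices and empty space]\label{lem_cost}
For every $\theta>0$,
\[\limsup_{n\to\infty}s^{-1}\log\P(G_n\cap\{\Theta>\theta\})\le-\theta.\]
\end{lemma}

\begin{lemma}[Points of price zero]\label{lem_free}
On $G_n$, for large $n$, at most $m^{2-c}$ Delaunay edges join a point of $P\setminus V$ to a point of $P$.
\end{lemma}

The next two lemmas are deterministic. They concern sequences of configurations in $\R^3$ indexed by $m\to\infty$.

\begin{lemma}[Rigidity of dense Delaunay graphs]\label{lem_rigid}
Let $a,b>0$ satisfy $ab<16$, and let $K=m^{o(1)}$. Let $S,T\subseteq\R^3$ have at most $m^{1+o(1)}$ points, with $S\cup T$ in general position. Suppose that no lens of volume at most $m^{-a}$ contains $K$ points of $S$, and that no lens of volume at most $m^{-b}$ contains $K$ points of $T$. Then, for some $c>0$, the Delaunay graph of $S\cup T$ has $O(m^{2-c})$ edges $(x,y)\in S\times T$ of length at most $m^{1/3+o(1)}$.
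\end{lemma}

\begin{lemma}[Reduction to frames]\label{lem_frames}
Fix $\alpha,\delta,\theta>0$. Let $V\subseteq\R^3$ be in general position, with $\#V=O(m)$ and weights $0<w_x\le25/m$. Let $\mathcal E$ be a set of Delaunay edges of $V$, each with a specified empty ball of radius at least $\delta$ through its endpoints. Let $\Omega$ be the union of these balls. If $|\Omega|+4\sum_xw_x\le\theta$, then
\[
\sum_{\{x,y\}\in\mathcal E}w_xw_y|x-y|^\alpha\le(\theta/I_\alpha)^{2+\alpha/3}+o(1).
\]
\end{lemma}

We first show how these five lemmas yield the upper bounds.

\begin{proof}[Proof of the upper bounds in Theorems \ref{thm_rate} and \ref{thm_speed}]
Work on $G_n\cap\{H_n>\mu_\alpha+r\}$ with $n$ large. Every edge at a point of $Q_n$ ends in $Q_{2n}$. A point of $P$ has at most $C\ell^d$ regular neighbors, all within distance $C\ell$, so these edges have total weight $o(n^d)$. The edges in Lemma \ref{lem_free} have total weight at most $m^{2-c}(2R\log n)^\alpha=o(n^d)$. Gabriel edges are Delaunay edges. Hence, for either graph,
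\begin{equation}\label{excess}
\frac1{m^2}\sum_{\{x,y\}\subseteq V,\ x\sim y}\Big(\frac{|x-y|}R\Big)^\alpha\ge r-2\eps .
\end{equation}
By Lemmas \ref{lem_bulk} and \ref{lem_cost}, the upper bound $-\theta$ follows once we show that \eqref{excess} is incompatible with $\Theta\le\theta$. So assume $\Theta\le\theta$, and take $\delta\le\theta^{1/d}$. Then $\#V\le2d\theta m$, and all edges in \eqref{excess} have length at most $C\theta^{1/d}R$. The left-hand side of \eqref{excess} is therefore at most $C\theta^{2+\alpha/d}$. Choosing $\eps\le r/4$ and $\theta=cr^{d/(2d+\alpha)}$ proves the upper bound in Theorem \ref{thm_speed}.

Now let $d=3$. Consider levels $a,b$ with $(1+\eps)^2ab<16$. Both are at least $1/6$, so neither is the highest level. The next higher levels $a',b'$ satisfy $a'b'<16$. By \eqref{greedy}, Lemma \ref{lem_rigid} applies with exponents $a',b'$ to the points of price $a$ and the points of price $b$. As the lemma holds for arbitrary sequences, we obtain, uniformly on $G_n$,
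\begin{equation}\label{product}
(1+\eps)^2m^2w_xw_y\ge1\quad\text{for all but $o(m^2)$ edges $\{x,y\}\subseteq V$.}
\end{equation}
Together with \eqref{excess}, this gives
\[
\frac{r-2\eps-o(1)}{(1+\eps)^{2}}\le\sum_{\{x,y\}\subseteq V,\ x\sim y}w_xw_y\Big(\frac{|x-y|}R\Big)^\alpha .
\]
If $\alpha=0$, the right-hand side is at most $\theta^2/32=(\theta/I_0)^2$. If $\alpha>0$, edges shorter than $2\delta R$ contribute at most $(2\delta)^\alpha\theta^2$. The remaining edges have empty balls of radius at least $\delta R$ inside $\Omega$. By Lemma \ref{lem_frames}, applied after scaling by $1/R$, they contribute at most $(\theta/I_\alpha)^{2+\alpha/3}+o(1)$. For any $\theta<I_\alpha r^{3/(6+\alpha)}$, we reach a contradiction by taking $\eps$ and $\delta$ small.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_bulk}]
The Palm probability that a point is irregular tends to zero, uniformly in its position. Thus Mecke's formula \cite[Theorem 4.4]{LP} gives $\E H_n'\to\mu_\alpha$. Each cube contributes at most $C\ell^{2d+\alpha}$ to $n^dH_n'$. These contributions can be split into boundedly many families, each consisting of independent variables. By Hoeffding's inequality, the first requirement fails with probability at most $\exp(-n^d/\log^Cn)$.

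For a cube $Q$, let $Y_Q=\ell^d+\#(X\cap Q)$ if $Q$ is bad, and $Y_Q=0$ otherwise. Then $\#P\le C\sum_{Q\subseteq Q_{3n}}Y_Q$. The $Y_Q$ are independent, and Poisson tail bounds give $\E e^{cY_Q}\le1+e^{-c\ell^d}$ for small $c$. Hence $\P(\#P>s\log n)\le2e^{-cs\log n}$.

If the third requirement fails, then a fixed grid of mesh $cR\log n$ has a cube in $Q_{3n}$ without Poisson points. This has probability at most $n^Ce^{-cs\log^dn}$.
\end{proof}

We will twice use Kneser's inequality \cite{Kn}: for bounded $E\subseteq\R^d$ and $0<u\le v$,
\begin{equation}\label{kneser}
|E+B_v(0)|\le(v/u)^d\,|E+B_u(0)| .
\end{equation}
For finite $E$ it holds because Voronoi cells are star-shaped, and the general case follows by approximation.

\begin{proof}[Proof of Lemma \ref{lem_cost}]
We first discretize the lenses. Rescale $Q_{2n}$ to the unit cube, and normalize each defining polynomial $q$ to have a coefficient vector of length one. By the Remez inequality \cite{BG}, the set $\{|q|\le h\}$ has volume at most $C\sqrt h$ in the cube. Replace $q$ by a polynomial $\tilde q$ of the same form, with coefficients in $h\mathbb Z$, such that $q\le\tilde q\le q+Ch$ on the cube. Take $h$ to be a large negative power of $n$ and scale back. We get a deterministic family of at most $n^C$ sets with the following property: for every lens $U$, some member contains $U\cap Q_{2n}$ and has volume at most $|U|+m^{-100}$.

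Next, write $\Omega=E+B_{\delta R}(0)$, where the balls of radius $\delta R$ around points of $E$ are empty. Fix $\eta\in(0,1)$ and a grid whose cubes have diameter $\eta\delta R/2$ and volume $\kappa s$. The cubes meeting $E+B_{(1-\eta)\delta R}(0)$ contain no Poisson points. On $G_n$ they lie in $Q_{3n}$, and by \eqref{kneser} their total volume is at least $(1-\eta)^d|\Omega|$.

Consider the event that there are $j_0$ vacant grid cubes in $Q_{3n}$ and $j_a$ groups of price $a$ for every level $a$. The groups are disjoint. By a union bound and the multivariate Mecke formula, this event has probability at most
\[
\big(n^Ce^{-\kappa s}\big)^{j_0}\prod_a\big(n^C(2m^{-a})^K\big)^{j_a}
\le\exp\Big(-(1-o(1))\Big(j_0\kappa s+\sum_aj_aKa\log m\Big)\Big),
\]
where we used $n^C2^K=m^{o(K)}$. On $G_n\cap\{\Theta>\theta\}$, this event occurs for a vector $(j_0,(j_a))$ for which the inner bracket is at least $(1-\eta)^d\theta s$. There are at most $n^C$ possible vectors on $G_n$. Letting $\eta\downarrow0$ completes the proof.
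\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_free}]
Fix $y\in P$. By \eqref{greedy}, fewer than $K$ points of $P\setminus V$ lie in $B_{1/m}(y)$. Let $1/m\le\rho\le2R\log n$, and suppose that $y$ has $N\ge K$ neighbors in $P\setminus V$ at distances in $[\rho,2\rho]$. Scale by $2/\rho$. Each such neighbor $x$ then lies on the boundary of an empty unit ball, with center $x+\nu_x$. For any two of them,
\[
\langle x'-x,\nu_x\rangle\le|x'-x|^2/2 .
\]
With $p_x=x+\nu_x/2$, it follows that $\langle p_{x'}-p_x,x'-x\rangle\ge|x'-x|^2/2$. Hence $|x'-x|+|\nu_{x'}-\nu_x|\le8|p_{x'}-p_x|$.

Some $K$ of the points $p_x$ lie within distance $h=C(K/N)^{1/d}$ of each other. For these, the displayed inequality and its version with $x,x'$ exchanged give $|\langle x'-x,\nu_x\rangle|\le Ch^2$. In the original scale, these $K$ points lie in a lens of volume $C\rho^dh^{d+1}$. Since $\rho^d\le m^{1+o(1)}$, property \eqref{greedy} yields $N^{1+1/d}\le m^{1+1/(2d)+o(1)}$, so $N\le m^{1-c}$. Now sum over $O(\log n)$ dyadic values of $\rho$ and at most $m^{1+o(1)}$ points $y$.
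\end{proof}

\subsection{Lower bound}

Let $F_n$ be an event determined by $X\cap B_{CR}(0)$ on which the edges inside this ball have total weight at least $r'n^d$, for some fixed $r'>r$. The contribution to $H_n'$ of the points outside $B_{2CR}(0)$ is independent of $F_n$. It differs from $H_n'$ by $O(n^{-d}s\ell^{d+\alpha})=o(1)$. Hence Lemma \ref{lem_bulk} gives
\[
\P(H_n>\mu_\alpha+r)\ge(1-o(1))\P(F_n),
\]
and it remains to construct $F_n$.

\begin{proof}[Proof of the lower bound in Theorem \ref{thm_rate}]
Take a frame $\vp$ with unit vectors $t_i$, and weights with $\sum_{i<j}w_iw_j|x_i-x_j|^\alpha>r$. Let $\eta>0$ be small. On the segment $x_i+[0,\eta]t_i$, choose $\lceil w_im\rceil$ intervals of length $c_1/m$ separated by gaps of the same length. Thicken them to cylinders of radius $c_2/m^2$, where $c_2$ is small compared with $c_1^2$.

Let $p$ and $q$ lie in intervals on the $i$th and the $j$th segment, $i\ne j$. By the first frame condition, there is a ball tangent to the segments at $p$ and $q$, and it tends uniformly to $B_{ij}$ as $\eta\downarrow0$. Its power function equals $|v-p|^2$ on the $i$th segment and $|v-q|^2$ on the $j$th. By the second frame condition, it is bounded below by a positive constant on the other segments. Now move $p$ and $q$ by at most $c_2/m^2$. After adding an affine function with coefficients $O(c_2/m^2)$, the power function vanishes at the new positions. It is still positive on all other cylinders.

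All these balls and cylinders lie in a bounded set $A_\eta$, independent of $n$, with $|A_\eta|\to|A(\vp)|$ as $\eta\downarrow0$. Dilate by $R$. Let $F_n$ be the event that each cylinder contains exactly one Poisson point and $RA_\eta$ contains no others. On $F_n$, all points from different segments are adjacent, so the weight requirement holds for small $\eta$. Each cylinder has volume $csm^{-5}=m^{-4+o(1)}$. Therefore
\[
\P(F_n)=\exp\Big(-\Big(|A_\eta|+4\sum_iw_i+o(1)\Big)s\Big).
\]
Let $\eta\downarrow0$ and optimize over the frame and the weights.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm_speed}]
We use a version of the quadratic Gabriel graph of Chazelle et al.\ \cite{CEG}. Let $w=L^d=(2r)^{d/(2d+\alpha)}$. For $u\in\{i/m^2\colon1\le i\le wm\}$, put
\[
x_u=(u,0,u^2/2,0,\dots,0),\qquad y_u=(0,u,1-u^2/2,0,\dots,0).
\]
For $u'\ne u$, the power of $x_{u'}$ with respect to the ball with diameter $x_uy_v$ is
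\[
\langle x_{u'}-x_u,x_{u'}-y_v\rangle=\tfrac12(u'-u)^2+O(|u'-u|m^{-3})\ge m^{-4}/3 .
\]
The same bound holds for $y_{v'}$, $v'\ne v$. Thus all pairs $x_uy_v$ are Gabriel edges, even after each point is moved by at most $m^{-5}$. Dilate by $LR$. Let $F_n$ require exactly one Poisson point within distance $LRm^{-5}$ of each of these points, and no others in $B_{2LR}(0)$. The edges then have total weight at least $(2r-o(1))n^d$ in both graphs, and $\P(F_n)\ge\exp(-C(L^d+w)s)$.
\end{proof}

\section{Proof of Lemmas \ref{lem_rigid} and \ref{lem_frames}}\label{sec_geo}

\subsection{Rigidity}

\begin{proof}[Proof of Lemma \ref{lem_rigid}]
Suppose that, along a subsequence, there are $m^{2-o(1)}$ such edges. Fix an empty ball for each of them. We show that $ab\ge16$. Let $\eta>0$ be a sufficiently small absolute constant. The constants in the bounds $c$ and $C\eta$ of (N1) below do not depend on $\eta$.

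\medskip\noindent\textbf{Step 1: Normalization.}
We repeatedly discard edges, always keeping $m^{2-o(1)}$ of them. At most $K\#T$ edges are shorter than $m^{-a}$. So we may keep only edges with length in $[\rho,2\rho]$, for a single $\rho\le m^{1/3+o(1)}$. Scale by $1/\rho$ and tile space with cubes of diameter $\eta$. Each cube is joined to boundedly many others. Let $M$ be the largest number of edges from one cube to another. The number of edges from $Q$ to $Q'$ is at most $(M\,\#(S\cap Q)\,\#(T\cap Q'))^{1/2}$, so the Cauchy--Schwarz inequality gives $M=m^{2-o(1)}$. Keep these $M$ edges. Among them, keep those whose ball has its inner unit normal at $x$ within $\eta$ of a suitable fixed unit vector $\nu$.

Take $x_0$ in the first cube and a generic point $o$ within $\eta$ of $x_0-\nu$. Each ball lies on one side of its tangent plane at $x$, and hence has distance at least $1/2$ from $o$. The endpoints of the edges are within distance $4$ of $o$. Apply the inversion in the unit sphere around $o$. It maps our balls to empty balls in $B_2(o)$. Near the endpoints, it is bi-Lipschitz with absolute constants and preserves the class of lenses. Finally, keep only edges whose new centers lie in one cube of diameter $\eta$, and delete isolated points.

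We again call the resulting sets $S$ and $T$, and write $x\sim y$ for the retained edges. Both sets have $m^{1+o(1)}$ points, and the following properties hold.
\begin{enumerate}
\item[(N1)] All balls lie in $B_2(o)$. The sets $S$ and $T$ and the set of centers each have diameter at most $C\eta$. The distance between $S$ and $T$ is at least $c$. No four points of $S\cup T$ are coplanar.
\item[(N2)] A lens in the $C\eta$-neighborhood of $S$ that contains $K$ points of $S$ has volume at least $m^{-1-a-o(1)}$. The same holds for $T$ with $b$ in place of $a$.
\end{enumerate}
For (N2), note that undoing the inversion and the scaling multiplies volumes by at most $C\rho^3\le m^{1+o(1)}$. The setting is now symmetric in $S$ and $T$.

We need one consequence of (N1). \emph{If $y_1\ne y_2$ in $T$ have a common neighbor $x$, then $S$ has distance at least $c$ from the line $y_1y_2$.} Indeed, by emptiness, some point $z$ between the centers of the balls of $xy_1$ and $xy_2$ is equidistant from $y_1$ and $y_2$. Let $\bar y$ be the midpoint of $y_1y_2$. Then $|v-z|^2-|\bar y-z|^2=|v-\bar y|^2$ for $v$ on the line. For $v\in S$, however, the left-hand side is $O(\eta)$ and the right-hand side is at least $c$.

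\medskip\noindent\textbf{Step 2: Two exponents.}
Let $f_{xy}$ be the power function of the ball of $x\sim y$. On $S\cup T$ we have $0\le f_{xy}\le C\eta\le1$. Define
\begin{align*}
N_S(p)&\coloneqq\#\{(x,y,x^*)\colon x\sim y,\ x^*\in S,\ f_{xy}(x^*)\le m^{-p}\},\\
p_S&\coloneqq\sup\Big\{p\in\R\colon\limsup_{m\to\infty}\frac{\log N_S(p)}{\log m}=3\Big\}.
\end{align*}
Define $N_T$ and $p_T$ in the same way, with the third point in $T$. Clearly $p_S,p_T\ge0$. The shell $\{0\le f_{xy}\le t\}$ has volume $O(t)$ for $t\le1$, so (N2) gives $p_S\le a+2$ and $p_T\le b+2$. We will prove that
\begin{equation}\label{exponents}
p_S\le a-2,\qquad 2p_S\le a-4+p_T .
\end{equation}
By symmetry, also $p_T\le b-2$ and $2p_T\le b-4+p_S$. Say $a\le b$. These inequalities give $a\ge2$ and $0\le3p_S\le2a+b-12$. So either $a\ge4$, or $2\le a<4$ and $ab\ge a(12-2a)$. In both cases $ab\ge16$, as required.

To prove \eqref{exponents}, fix $p<p_S$ and $q>p_T$, and put $t=m^{-p}$. Along a subsequence, $N_S(p)=m^{3-o(1)}$ and $N_T(q)\le m^{3-c}$. By H\"older's inequality, there are $m^{5-o(1)}$ tuples $(x,x^*,y_1,y_2,y_3)\in S^2\times T^3$ with
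\[
x\sim y_i\quad\text{and}\quad f_{xy_i}(x^*)\le t\qquad(i=1,2,3).
\]
All but $m^{5-c+o(1)}$ of them also satisfy $g_{ij}\coloneqq f_{xy_i}(y_j)>m^{-q}$ for all $i\ne j$. We keep only those.

\medskip\noindent\textbf{Step 3: Prescribing the powers of two points.}
For such a tuple, consider the expression $g_{31}/g_{21}+g_{32}/g_{12}$ and its two cyclic variants. Their sum consists of three pairs of reciprocal numbers, so it is at least $6$. After relabeling, we may assume that $g_{31}/g_{21}+g_{32}/g_{12}\ge2$. The map
\[
f\mapsto\big(f(y_1)/g_{21},\,f(y_2)/g_{12}\big)
\]
sends $f_{xy_1}$ to $(0,1)$ and $f_{xy_2}$ to $(1,0)$. It sends $f_{xy_3}$ to a point of the positive quadrant with coordinate sum at least $2$. The image of their convex hull therefore contains a triangle with vertices $(0,1)$, $(1,0)$ and $(\sigma,2-\sigma)$, where $\sigma\in[0,2]$. This triangle has area $1/2$ and perimeter less than $5$. Its inradius exceeds $1/5$, so it contains an axis-parallel square of side length $1/4$.

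Choose powers of two $\beta_1\in(g_{21}/16,g_{21}/8]$ and $\beta_2\in(g_{12}/16,g_{12}/8]$. Then there are integers $k_1,k_2\in[0,32]$ and convex combinations $f_x,\tilde f_x$ of the $f_{xy_i}$ such that
\begin{equation}\label{type}
f_x(y_1)=\tilde f_x(y_1)=k_1\beta_1,\qquad f_x(y_2)=k_2\beta_2,\qquad \tilde f_x(y_2)=(k_2+1)\beta_2 .
\end{equation}
Both are power functions. They vanish at $x$, take values in $[0,C\eta]$ on $S\cup T$, and are at most $t$ at $x^*$. There are only $O(\log^2m)$ possibilities for $(\beta_1,\beta_2,k_1,k_2)$. Hence we can fix these numbers and the points $x^*,y_1,y_2$ so that such functions exist for all $x$ in a set $S'\subseteq S$ of size $m^{1-o(1)}$.

\medskip\noindent\textbf{Step 4: Convexity around the axis.}
Use cylindrical coordinates around the line $y_1y_2$. Write the component of $v-y_1$ orthogonal to this line as $u(v)\,e(\vt(v))$, where $u\ge0$, $e(\vt)=(\cos\vt,\sin\vt)$ and $\vt(x^*)=0$. By Step 1, we have $c\le u\le C$ and $|\vt|\le C\eta$ on $S$, and distinct points of $S$ have distinct angles. By (N2), fewer than $K$ of them satisfy $|\vt|\le m^{-2-a}$. After shrinking $S'$ by a constant factor and choosing the orientation, we may assume $\vt>m^{-2-a}$ on $S'$.

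Let $x,x'\in S'$ have angles $\vt<\vt'$. By \eqref{type}, the affine function $f_x-f_{x'}$ vanishes on the axis, so it is a linear function of the orthogonal component. It is nonpositive at $x$ and equals $f_x(x')$ at $x'$. Apply this linear function to the identity
$\sin\vt'\,e(\vt)=\sin(\vt'-\vt)\,e(0)+\sin\vt\,e(\vt')$. We obtain
\begin{equation}\label{convex}
0\le f_x(x')\le C\,\frac{\vt'-\vt}{\vt}\,\big(f_{x'}(x^*)-f_x(x^*)\big).
\end{equation}
The same holds for $\tilde f$. Thus, when $S'$ is ordered by angle, the three quantities $\log\vt(x)$, $f_x(x^*)/t$ and $\tilde f_x(x^*)/t$ are nondecreasing. Their total increase is $O(\log m)$. Cut $S'$ into blocks of $K$ consecutive points. On some block, each of the three quantities increases by at most
\[
\Delta\coloneqq CK(\log m)/\#S'=m^{-1+o(1)}.
\]
Let $x$ be the first point of this block, and put $\tau\coloneqq Ct\Delta^2$. By \eqref{convex}, the block lies in the lens
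\[
U\coloneqq\big\{v\in B_{C\eta}(x)\colon\ 0\le\vt(v)-\vt(x)\le\Delta,\quad 0\le f_x(v)\le\tau,\quad|\tilde f_x(v)-f_x(v)|\le\tau\big\}.
\]

\medskip\noindent\textbf{Step 5: The volume of $U$.}
Use polar coordinates $v=y_1+\sigma\omega$ with $|\omega|=1$, so that $c\le\sigma\le C$ on $U$. Along each ray,
\[
\partial_\sigma f_x(v)=\sigma+\frac{f_x(v)-f_x(y_1)}\sigma .
\]
Since $f_x(y_1)\le C\eta$, this derivative is at least $c/2$ wherever $\sigma\ge c$ and $f_x\ge0$. Each ray therefore meets $U$ in a set of length $O(\tau)$.

The directions $\omega$ that occur in $U$ have longitudes in an interval of length $\Delta$. By \eqref{type}, $\tilde f_x(v)-f_x(v)=\langle\zeta,v-y_1\rangle$ for a vector $\zeta$ whose component along the axis is $\beta_2/|y_2-y_1|\ge\beta_2$. On each meridian, $\langle\zeta,\omega\rangle$ is thus a sinusoid with amplitude at least $\beta_2$. The condition $|\langle\zeta,\omega\rangle|\le C\tau$ restricts the latitude to a set of length $O(\min\{1,\tau/\beta_2\})$. Since $\beta_2\ge m^{-q}/16$, property (N2) gives
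\[
m^{-1-a-o(1)}\le|U|\le C\Delta\tau\min\{1,\tau/\beta_2\}\le m^{o(1)}\min\{m^{-3-p},\,m^{-5-2p+q}\}.
\]
Hence $p\le a-2$ and $2p\le a-4+q$. Letting $p\uparrow p_S$ and $q\downarrow p_T$ proves \eqref{exponents}.
\end{proof}

\subsection{Reduction to frames}

We first find a frame inside every large complete multipartite Delaunay graph. The argument is modeled on Gale's evenness condition for cyclic polytopes \cite{Ga}.

\begin{lemma}[Extraction of a frame]\label{lem_ramsey}
Given $k\ge2$ and $\eta,\delta,L>0$, there is $N$ with the following property. Let $S_1,\dots,S_k\subseteq\R^3$ be disjoint sets of $N$ points each, whose union is in general position. Suppose that any two points $x,y$ from different sets lie on the boundary of an empty ball $B_{xy}$ with radius in $[\delta,L]$. Then there is a frame $(x_i,t_i)_{i\le k}$ with $x_i\in S_i$ such that each $B_{ij}$ is contained in the $\eta$-neighborhood of $B_{x_ix_j}$.
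\end{lemma}

\begin{proof}
After a translation, all the balls lie in $B_{6L}(0)$. Lift the points to the unit sphere in $\R^4$ by inverse stereographic projection. No five lifted points lie in a hyperplane. Order each $S_i$, and color every five-tuple, listed by set and then by order, with its orientation. Let $M$ be large. For sufficiently large $N$, the product Ramsey theorem \cite[Section 5.1]{GRS} provides subsets of $M$ points each on which the color depends only on how many points come from each set. Keep only these subsets. Their convex hull is a simplicial $4$-polytope. Each $B_{xy}$ lifts to a supporting hyperplane, so all pairs from different sets are edges of the polytope.

Call a point $x$ \emph{inner} if it has a predecessor $x_-$ and a successor $x_+$ in its set. Every facet containing an inner point $x$ also contains $x_-$ or $x_+$. Otherwise, let $v_1,v_2,v_3$ be its other vertices. The tuples $(x_-,x,v_1,v_2,v_3)$ and $(x,x_+,v_1,v_2,v_3)$ have the same orientation. So $x_-$ and $x_+$ would lie on opposite sides of the facet, which is impossible. The link of an edge is a cycle. It follows that, for inner points $x,y$ from different sets, the facets containing $xy$ are exactly the four tetrahedra $\{x,x_\pm,y,y_\pm\}$, with the two signs chosen independently.

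The outer unit normals of the supporting hyperplanes through an edge form a convex spherical polygon, whose perimeter is at most $2\pi$. Its sides correspond to the triangles containing the edge. For the edge $xy$ above, the polygon is a quadrilateral. The side corresponding to $xx_+y$ is also a side of the polygon of $xx_+$. For fixed $x$, the lengths of these sides therefore sum over $y$ to at most $2\pi$. The other three sides are treated in the same way. Choose one inner point $x_i$ uniformly and independently from each set. The expected total perimeter of the quadrilaterals of the edges $x_ix_j$ is at most $4\pi k^2/(M-2)$. Fix a choice that satisfies this bound. If $M$ is large, then by compactness every supporting hyperplane through $x_ix_j$ corresponds to a ball in the $\eta$-neighborhood of $B_{x_ix_j}$.

For a chosen point $x$, set
\[
t_x\coloneqq\frac{x_+-x}{|x_+-x|^2}-\frac{x_--x}{|x_--x|^2}.
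\]
Every power function $f$ with $f(x)=0$ satisfies
\[
\langle\nabla f(x),t_x\rangle=\frac{f(x_+)}{|x_+-x|^2}-\frac{f(x_-)}{|x_--x|^2}.
\]
For two chosen points $x,y$, consider the affine map $f\mapsto(\langle\nabla f(x),t_x\rangle,\langle\nabla f(y),t_y\rangle)$ on the affine plane of power functions vanishing at $x$ and $y$. It sends the power functions of the four facets into the four open quadrants, one into each. So it is bijective, and its unique zero is a convex combination of these four functions with positive coefficients. This combination is strictly positive at all other points of the configuration. Both frame conditions follow, and the ball corresponds to a supporting hyperplane through $xy$.
\end{proof}

We use Szemer\'edi's regularity lemma and the embedding lemma in the following form \cite{KS}. Let $\gamma>0$, and let the vertex set $V$ of a large graph be divided into boundedly many parts. After removing at most $\gamma\#V$ vertices, this partition can be refined into boundedly many classes of equal size, at least $1/\gamma$ in number, such that all but a $\gamma$-fraction of the pairs of classes are $\gamma$-regular. If $\gamma$ is small in terms of $k$, $N$ and $\eta$, then any $k$ classes that are pairwise $\gamma$-regular with density at least $\eta$ contain a complete $k$-partite graph with $N$ vertices in each class.

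\begin{proof}[Proof of Lemma \ref{lem_frames}]
Delete the isolated vertices and fix $\eta\in(0,1)$. All radii are at most some $L=L(\theta)$. A maximal family of disjoint balls of radius $\delta$ in $\Omega$ has bounded size. Hence $V$ meets only boundedly many cubes of a grid of mesh $\eta$. If $\#V\le\eta m$, the sum to be estimated is $O(\eta^2)$. Otherwise, let $k_0=\lceil1/\eta\rceil$, take $N$ from Lemma \ref{lem_ramsey} for all $k\le k_0$, and choose $\gamma\le\eta$ accordingly. Apply the regularity lemma to $(V,\mathcal E)$ and the partition given by the grid.

Call two classes \emph{linked} if they form a regular pair of density at least $\eta$. All but $O(\eta m^2)$ edges join linked classes. Let $W_i$ be the total weight of the $i$th class. For linked classes, let $D_{ij}$ be the maximum of $|x-y|^\alpha$ between them, and put $D_{ij}=0$ otherwise. Then
\[
\sum_{\{x,y\}\in\mathcal E}w_xw_y|x-y|^\alpha\le\sum_{i<j}W_iW_jD_{ij}+O(\eta).
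\]
We symmetrize as Motzkin and Straus do \cite{MS}. When weight is shifted between two classes that are not linked, the sum on the right changes affinely. So one of the two weights can be made zero without decreasing the sum. By repeating this, we move all weight onto pairwise linked classes. Next, draw $k_0$ classes independently with probabilities proportional to their weights, and give each draw the weight $\sum_iW_i/k_0$. In expectation, this multiplies the sum by $1-1/k_0$. At a further loss of $O(\eta)$, we may thus assume that all weight lies on $k\le k_0$ pairwise linked classes. If $k=1$, the sum vanishes.

For $k\ge2$, the embedding lemma and Lemma \ref{lem_ramsey} give a frame $\vp$ with one point $x_i$ in each of these classes and $A(\vp)\subseteq\Omega+B_\eta(0)$. Since $\Omega$ is a union of balls of radius $\delta$, inequality \eqref{kneser} gives $|A(\vp)|\le(1+\eta/\delta)^3|\Omega|$. Moreover, $D_{ij}\le|x_i-x_j|^\alpha+O(\eta^{\min\{\alpha,1\}})$. By \eqref{opt} and scaling,
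\[
\sum_{i<j}W_iW_j|x_i-x_j|^\alpha\le\Big(\frac{|A(\vp)|+4\sum_iW_i}{I_\alpha}\Big)^{2+\alpha/3}\le\Big(\frac{(1+\eta/\delta)^3\theta}{I_\alpha}\Big)^{2+\alpha/3}.
\]
Let $m\to\infty$ and then $\eta\downarrow0$.
\end{proof}

\section{Proof of Theorem \ref{thm_cond}}\label{sec_cond}

We show that the set $V$ from Section \ref{sec_up} has the required properties when $\eps$ is small.

\begin{proof}[Proof of Theorem \ref{thm_cond} a)]
Choose $\theta$ larger than the constant $Cr^{d/(2d+\alpha)}$ of Theorem \ref{thm_speed}. By that theorem and Lemmas \ref{lem_bulk} and \ref{lem_cost}, the event $G_n\cap\{\Theta\le\theta\}$ has conditional probability tending to one. On this event, $\#V\le2d\theta m$ and \eqref{excess} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_cond} b)]
Here $m=n^{3/2}$, and Theorem \ref{thm_rate} allows us to take $\theta=4\sqrt{2r}+\eps$ in the preceding argument. Put $\gamma_{xy}=(1+\eps)^2m^2w_xw_y$. If $\Theta\le\theta$, then
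\[
\sum_{\{x,y\}\subseteq V}\gamma_{xy}\le(1+\eps)^2\frac{\theta^2}{32}\,m^2\le(r+C\eps)m^2,
\]
where the sum runs over all pairs. By \eqref{excess}, the set $V$ spans at least $(r-2\eps)m^2$ edges. By \eqref{product}, all but $o(m^2)$ of them have $\gamma_{xy}\ge1$. All positive prices are at least $1/6$, so every pair has $\gamma_{xy}\ge1/576$. It follows that $V$ spans $(r+O(\eps))m^2$ edges and has $O(\eps m^2)$ non-adjacent pairs. In particular, $\binom{\#V}2=(r+O(\eps))m^2$. Taking $\eps$ small in terms of $\eta$ and $r$ finishes the proof.
\end{proof}

\end{document}
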